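\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mo}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\Fin}{F_{\rm in}}

\begin{document}
\title[The relativistic Euler limit for large data]{Hydrodynamic limit of the relativistic Boltzmann equation for large flows and non-equilibrium data}
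\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Hilbert expansion for the relativistic Boltzmann equation around every smooth non-vacuum solution of the relativistic Euler equations, for hard and soft cutoff kernels. The fluid velocity and the variation of the temperature are unrestricted, and the remainder may have polynomial tails. For hard kernels we also remove the assumption that the gas starts near local equilibrium. For small Knudsen number $\eps$, every smooth, rapidly decaying distribution with density bounded below launches a non-negative solution on any interval on which the Euler solution is smooth. After an initial layer, this solution is within $O(\eps)$ of the local Maxwellian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

A dilute gas of relativistic particles is described by a density $F^\eps(t,x,p)\ge0$, where $x\in\R^3$ is the position and $p\in\R^3$ is the momentum. We use units in which the speed of light, the rest mass and Boltzmann's constant equal $1$. The energy of a particle is then $p^0=\sqrt{1+|p|^2}$, its velocity is $\hat p=p/p^0$, and the relativistic Boltzmann (rB) equation reads
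\begin{equation}\label{rB}
DF^\eps=\frac1\eps Q(F^\eps,F^\eps),\qquad D=\partial_t+\hat p\cdot\nabla_x .
\end{equation}
Here $Q$ is the collision operator \eqref{Q} and $\eps$ is the Knudsen number. As $\eps\to0$, one expects $F^\eps$ to approach a local Maxwellian $\M$ whose parameters solve the relativistic Euler (rE) equations.

Speck and Strain \cite{SS} proved this under two restrictions. The first concerns the fluid. There must be a global Maxwellian $J=e^{-p^0/\theta_M}$ and a number $a\in(1/2,1)$ such that
\begin{equation}\label{old}
C^{-1}J\le\M\le CJ^{a}.
\end{equation}
This forces the fluid speed to stay below one third of the speed of light, and the temperature to vary by less than a factor of two. The removal of such conditions is raised as a problem in \cite{SS}. The second restriction concerns the data, which must agree with a truncated Hilbert expansion up to a small error with exponential decay.

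In this article we remove the first restriction for hard and soft kernels (Theorem \ref{T1}), and both restrictions for hard kernels (Theorem \ref{T2}). In the latter case the initial distribution is independent of $\eps$ and may be arbitrarily far from equilibrium.

Our strategy is to work with polynomial momentum weights, which do not depend on the state of the fluid. An explicit parametrization of collisions shows that, for a high enough weight, the gain term at large momenta is small compared with the loss term. This holds around any rapidly decaying background whose collision frequency is bounded below. We use it first to prove exponential relaxation for large solutions of the spatially homogeneous equation, which yields the initial layer. We use it again to control the remainder. There the Maxwellian weight is applied only to one part of the solution, which starts from zero and is driven by a compactly supported source.

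\subsection{Notation and conventions}
All functions are Borel, and suprema are taken over all points. For $h=h(p)$ we set
\[
|h|_k=\sup_p\,(p^0)^k|h(p)|,\qquad |h|_{1,k}=\int(p^0)^k|h|\,dp .
\]
For $h=h(x,p)$ we set $\zeta_y(x)=\exp(-\sqrt{1+|x-y|^2})$ and
\begin{gather*}
\|h\|_{\infty,k}=\sup_x|h(x,\cdot)|_k,\\
[h]_{y,m}=\int(p^0)^m\|\zeta_yh(\cdot,p)\|_{L^2_x}\,dp,\qquad \|h\|_{2,m}=\sup_y\,[h]_{y,m}.
\end{gather*}
The last norm is uniformly local, and $\|h\|_{2,m}\lesssim\|h\|_{\infty,m+4}$. We assume no decay in $x$, so periodic data are included.

Let $\cS$ be the space of functions with $|h|_k<\infty$ for all $k$. A family is \emph{bounded in $\cS$} if $|h|_k\le C_k$ for all $k$. It is then dominated by $\Gamma=\inf_kC_k(p^0)^{-k}\in\cS$, and $|\Gamma|_{1,1}\lesssim C_5$. A function of $(x,p)$ or $(t,x,p)$ is \emph{regular} if it is a smooth map of $x$ or $(t,x)$ into $\cS$ and each of its derivatives is bounded in $\cS$. We write $h(\tau,x,p)\in\cE$ if, for every $k$ and every multi-index $\iota$, there are $C,\lambda>0$ with
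\[
\|\partial_x^\iota h(\tau)\|_{\infty,k}\le Ce^{-\lambda\tau}\qquad(\tau\ge0).
\]

Transport equations are understood in integrated form along characteristics. Constants implied by $\lesssim$ never depend on $\eps$.

\subsection{Hypotheses on the collision kernel}
For the four-vectors $P=(p^0,p)$ and $Q=(q^0,q)$, put
\[
s=2+2(p^0q^0-p\cdot q),\qquad \varrho=\sqrt{s-4},\qquad v(p,q)=\frac{\varrho\sqrt s}{4p^0q^0}.
\]
In a frame where $P+Q=(\sqrt s,0)$, the post-collisional four-momenta $P',Q'$ have spatial parts $\pm\varrho\omega/2$ with $\omega\in\mathbb S^2$. The scattering angle $\vartheta$ is the angle in this frame between $\omega$ and the spatial part of $P$. The collision operator is
\begin{equation}\label{Q}
\begin{split}
Q(F,G)&=Q^+(F,G)-F\nu[G]\\
&=\iint v\,\sigma(\varrho,\vartheta)\,[F(p')G(q')-F(p)G(q)]\,d\omega\,dq .
\end{split}
\end{equation}

\medskip\noindent\textbf{Hypotheses on the collision kernel.} \emph{There are exponents $0\le b<4$ and $-b\le\beta<2$, and a function $\sigma_0(\vartheta)>0$ with $\int\sigma_0\,d\omega<\infty$, such that}
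\begin{equation}\label{hyp}
C^{-1}\frac{\varrho}{\sqrt s}\,\varrho^\beta\sigma_0\le\sigma\le\Phi(\varrho)\sigma_0,\qquad \Phi(\varrho)=\varrho^\beta+\varrho^{-b}.
\end{equation}
\emph{We call the kernel \textbf{hard} if $\beta\ge0$ and $b\le1$.}
\medskip

Hard balls ($\sigma=1$) and the kernel $\sigma=\varrho$ are hard. The upper bound in \eqref{hyp} covers the range of exponents in \cite{SS}. The lower bound is the usual sufficient condition \cite{DE} for the lower bound on the collision frequency that is assumed there. We write
\[
\nu=\nu(p)=(p^0)^{\beta/2}.
\]

Symmetrizing $\sigma$ under $\vartheta\mapsto\pi-\vartheta$ does not change $Q(F,F)$. We therefore assume that $\sigma$ and $\sigma_0$ are symmetric, so that $Q^+(F,G)=Q^+(G,F)$. The measure $v\sigma\,d\omega\,dq\,dp$ is invariant under $p\leftrightarrow q$, under $p'\leftrightarrow q'$, and under $(p,q)\leftrightarrow(p',q')$. The linearization at $B$ is
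\[
\cL_Bh=Q(B,h)+Q(h,B)=K_Bh-\nu[B]h,\qquad K_Bh=2Q^+(B,h)-B\nu[h].
\]

\subsection{Maxwellians and the relativistic Euler equations}
Let $\phi=(1,p,p^0)\in\R^5$ and $\mo h=\int\phi h\,dp$. Then $\mo{Q(F,G)+Q(G,F)}=0$. We use the classical description of collision invariants \cite{CK,DE}: a locally integrable $\psi$ with $\psi(p)+\psi(q)=\psi(p')+\psi(q')$ almost everywhere is a linear combination of the components of $\phi$. (Averaging over the Lorentz group reduces this to the case of smooth $\psi$.)

The Maxwellians are the functions $e^{\alpha\cdot\phi}$ with
\[
\alpha\in\cA=\{\alpha\in\R^5:\ \alpha_4<-|(\alpha_1,\alpha_2,\alpha_3)|\}.
\]
Here $(\alpha_1,\dots,\alpha_4)=(u,-u^0)/\theta$, where $(u^0,u)$ is the four-velocity and $\theta$ is the temperature. The component $\alpha_0$ fixes the proper number density $n$. For $\M=e^{\alpha(t,x)\cdot\phi}$, the rE equations with the kinetic equation of state of \cite{SS} are $\mo{D\M}=0$. Equivalently,
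\begin{equation}\label{rE}
A^0\partial_t\alpha+\sum_{a=1}^3A^a\partial_a\alpha=0,\quad A^0=\int\phi\otimes\phi\,\M\,dp,\quad A^a=\int\hat p^a\phi\otimes\phi\,\M\,dp .
\end{equation}
This system is symmetric hyperbolic on all of $\cA$. Since $A^0>0$ is the Hessian of $\int e^{\alpha\cdot\phi}dp$, the map $\alpha\mapsto\mo{e^{\alpha\cdot\phi}}$ is a diffeomorphism onto its image.

We call $\M$ a \emph{regular Euler flow} on $[0,T]$ if $\alpha$ solves \eqref{rE}, takes values in a compact subset of $\cA$, and has bounded derivatives of all orders. Thus $n,n^{-1},\theta,\theta^{-1}$ and $u$ are bounded, but nothing is small.

We need two facts from the theory of symmetric hyperbolic systems in uniformly local Sobolev spaces \cite{Kato}. First, $C_b^\infty$ data with values in a compact subset of $\cA$ launch a regular Euler flow for some $T>0$. Second, a linear symmetric hyperbolic system with $C_b^\infty$ coefficients, source and data has a unique $C_b^\infty$ solution on the whole time interval.

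\subsection{Statement of main results}
The \emph{Hilbert coefficients} $F_0=\M,F_1,F_2,\dots$ of a regular Euler flow are constructed in Proposition \ref{P:hilbert}. They are regular, and the initial moments $\mo{F_j(0)}\in C_b^\infty$, $j\ge1$, may be chosen freely.

\begin{theorem}[Arbitrary Euler flows]\label{T1}
Assume \eqref{hyp}, and let $\M$ be a regular Euler flow on $[0,T]$ with Hilbert coefficients $F_j$. There is an integer $m$, depending only on $\sigma$ and the range of $\alpha$, with the following property. For $N\ge3$ and $k\ge m+6$ there are $\kappa,\eps_0,C>0$ such that, if $0<\eps\le\eps_0$ and
\[
F^\eps(0)=\sum_{j=0}^N\eps^jF_j(0)+R_0\ge0,\qquad E:=\|R_0\|_{\infty,k}+\eps^{-3/2}\|R_0\|_{2,m}\le\kappa\eps,
\]
then \eqref{rB} has a unique solution on $[0,T]$ that is bounded in $\|\cdot\|_{\infty,k}$. This solution is non-negative, and $R=F^\eps-\sum_{j\le N}\eps^jF_j$ satisfies
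\begin{equation}\label{mainest}
\sup_{0\le t\le T}\big\{\|R(t)\|_{\infty,k}+\eps^{-3/2}\|R(t)\|_{2,m}\big\}\le C\big(E+\eps^{N-3/2}\big).
\end{equation}
In particular, $\sup_{t\le T}\|F^\eps(t)-\M(t)\|_{\infty,k}\le C\eps$.
\end{theorem}

\begin{theorem}[Arbitrary initial distributions]\label{T2}
Assume that the kernel is hard. Let $\Fin(x,p)\ge0$ be regular, and let $\M$ be a regular Euler flow on $[0,T]$ with $\mo{\M(0)}=\mo{\Fin}$. There are Hilbert coefficients $F_j$ and functions $\Pi_j\in\cE$, all independent of $\eps$, with the following property. For every $N\ge0$ and every sufficiently large $k$ there are $\eps_0,C,\lambda>0$ such that, for $0<\eps\le\eps_0$, equation \eqref{rB} with $F^\eps(0)=\Fin$ has a unique solution on $[0,T]$ that is bounded in $\|\cdot\|_{\infty,k}$. This solution is non-negative, and
\begin{equation}\label{allorders}
\sup_{0\le t\le T}\Big\|F^\eps(t)-\sum_{j=0}^N\eps^j\big\{F_j(t)+\Pi_j(t/\eps)\big\}\Big\|_{\infty,k}\le C\eps^{N+1}.
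\end{equation}
In particular,
\[
\|F^\eps(t)-\M(t)\|_{\infty,k}\le C\big(\eps+e^{-\lambda t/\eps}\big)\qquad(0\le t\le T).
\]
\end{theorem}

\begin{remark}
The remainders of bounded norm in \cite[Theorem 2]{SS} have $E=O(\eps^{3/2})$, so they are admissible in Theorem \ref{T1}. Admissible non-negative data always exist; see Remark \ref{R:pos}. In Theorem \ref{T2} the rate $O(\eps)$ is optimal whenever $F_1\not\equiv0$. The proof also allows $\Fin$ to be perturbed by a term $R_0$ as in Theorem \ref{T1}.
\end{remark}

\begin{remark}
The estimates in \cite{SS} carry the weight $\M^{-1/2}$, and this weight cannot be kept in Theorem \ref{T2}. Take $\sigma=1$, $u=0$ and $n\theta=1$, where $\theta(x)\in C_b^\infty$ is bounded away from zero. This is a stationary Euler flow. For $\Fin=\M$, dropping the gain term gives
\[
F^\eps(t,x,p)\ge e^{-Ct/\eps}\M(x-t\hat p,p).
\]
Hence $F^\eps(t)/\sqrt\M$ is unbounded as soon as $\theta(y)>2\theta(x)$ for two points with $|x-y|=t$.
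\end{remark}

\begin{remark}
We have not counted the derivatives of $\M$, or the derivatives and moments of $\Fin$, that the proof uses. We do not treat data far from equilibrium for soft kernels, and we make no claim after the formation of shocks.
\end{remark}

The next lemma shows that the Euler flow required in Theorem \ref{T2} always exists.

\begin{lemma}
If $\Fin\ge0$ is regular and $\inf_x\int\Fin\,dp>0$, then there is a regular Euler flow on some interval $[0,T]$ with $\mo{\M(0)}=\mo\Fin$.
\end{lemma}

\begin{proof}
Fix $x$ and write $F=\Fin(x,\cdot)$. The inequality $e^z-zF\ge|z|F-2F\log_+(2F)$ gives
\[
I(\alpha):=\int(e^{\alpha\cdot\phi}-F\,\alpha\cdot\phi)\,dp\ge\int|\alpha\cdot\phi|F\,dp-C\ge c|\alpha|-C.
\]
The constants are uniform in $x$, because $F$ is bounded and has a definite mass in a fixed ball. The functional $I$ is lower semicontinuous, and it is infinite outside $\cA$. It therefore has a minimizer in $\cA$, at which $\mo{e^{\alpha\cdot\phi}}=\mo F$. The minimizers lie in a set $\{|\alpha|+\int e^{\alpha\cdot\phi}dp\le C\}$, which is a compact subset of $\cA$. By the inverse function theorem $\alpha\in C_b^\infty$, and we solve \eqref{rE} with these data.
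\end{proof}

\subsection{Historical background}
For the Newtonian equation, Caflisch \cite{Caf} justified the Hilbert expansion for prepared data by splitting the remainder into two parts with different weights. Guo, Jang and Jiang \cite{GJJ} used the $L^2$--$L^\infty$ method of Guo \cite{Guo} to allow a non-zero initial remainder, at the price of a moderate temperature variation. Initial layers were treated by Ukai and Asano \cite{UA} and by Lachowicz \cite{Lac}. To our knowledge, these results require the initial deviation from equilibrium to be small. Duan and Li \cite{DLi} obtained the Euler limit with polynomial tails for non-cutoff kernels and flows of small amplitude. Polynomial tails around imploding flows appear in the recent blow-up construction \cite{JSWZZ}.

In the relativistic case, Calvo \cite{Cal} proved the conjectures of \cite{SS} on the equation of state. Guo and Xiao \cite{GX} treated the Vlasov--Maxwell--Boltzmann system near a constant state. Wang and Xiao \cite{WX} made the theorem of \cite{SS} uniform in the speed of light for hard balls, keeping both \eqref{old} and the prepared data; see also \cite{WXZ}. For the homogeneous equation, existence and moment bounds are due to Lee and Rendall \cite{LR} and to Strain and Yun \cite{SY}. For $\sigma\approx\varrho$, Jang, Strain and Yun \cite{JSY} proved pointwise bounds and convergence to equilibrium by means of a Carleman representation. We need an exponential rate that is uniform over a family of data, and we prove it here.

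Several of our tools adapt known ideas.
\begin{itemize}
\item The smallness of the gain term in high polynomial weights, and the use of large homogeneous solutions as backgrounds, go back to Arkeryd, Esposito and Pulvirenti \cite{AEP}.
\item The splitting in Lemma \ref{L:split} and the transfer of the spectral gap follow Mouhot \cite{Mou} and Gualdani, Mischler and Mouhot \cite{GMM}.
\item Lemma \ref{L2} uses Caflisch's decomposition in the polynomial form of Duan and Liu \cite{DLiu}. Lemma \ref{Linf} is Guo's iteration \cite{Guo}.
\item Formula \eqref{carl} is a form of the Carleman representation of \cite{JSY}, and a relativistic analogue of a change of variables in \cite{ADVW}. See \cite{AGT} for Newtonian pointwise bounds with integrable angular kernels.
\item The compactness of the gain term in Lemma \ref{L:compact} is due to Lions \cite{Lions} and, in relativity, to Andr\'easson \cite{And}. The last step of that lemma is modeled on the Fourier characterization of Maxwellians; see \cite{Vil}.
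\end{itemize}

\subsection{Outline of the article}
Section \ref{S:coll} contains the estimates for the collision operator. Section \ref{S:hom} treats the homogeneous equation and is needed only for Theorem \ref{T2}. In Section \ref{S:limit} we construct the Hilbert expansion and the initial layer, estimate the remainder, and prove both theorems.

\section{The collision operator}\label{S:coll}

Let $\cQ(F,G)$ and $\cN[G]$ denote $Q^+(F,G)$ and $\nu[G]$ with $\sigma$ replaced by its majorant $\Phi\sigma_0$.

\subsection{Expressions for the collision operator}
We have the elementary inequalities
\begin{equation}\label{kin}
p^0/q^0\le s\le4p^0q^0,\qquad \varrho\ge|p-q|/\sqrt{p^0q^0}.
\end{equation}
The first follows from $q^0-|q|\ge1/(2q^0)$ and $1+|p||q|\le p^0q^0$. The second is \cite[Lemma 3.1]{GS}.

\begin{lemma}\label{L:freq}
For $0<\delta\le1$ and $G\ge0$,
\begin{equation}\label{freq}
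v\Phi\lesssim\nu(p)q^0\ \text{ if }\varrho\ge1,\qquad \int_{\varrho\le\delta}v\Phi\,dq\lesssim\frac{\delta^{4-b}}{p^0},\qquad \cN[G]\lesssim\nu|G|_5 .
\end{equation}
For hard kernels, $v\Phi\lesssim(p^0q^0)^{\beta/2}$ for all $p,q$. If $F\ge0$, $\int F\ge\Lambda^{-1}$ and $\int F(q^0+\log_+F)\le\Lambda$, then
\begin{equation}\label{lower}
\nu[F]\ge\iint v\sigma\sin^2\vartheta\,F(q)\,d\omega\,dq\ge c(\Lambda)\,\nu .
\end{equation}
\end{lemma}

\begin{proof}
If $\varrho\ge1$, then $v\Phi\approx s^{1+\beta/2}/(p^0q^0)$. We use the upper bound for $s$ in \eqref{kin} when $\beta\ge-2$, and the lower bound otherwise. If $\varrho\le1$, then $p^0\approx q^0$ and $v\Phi\lesssim\varrho^{1-b}/(p^0q^0)$. The measure $dq/q^0$ is Lorentz invariant, and $\varrho\approx|q|$ in the rest frame of $P$. This proves the upper bounds.

The hypotheses on $F$ give $\delta=\delta(\Lambda)>0$ such that, for every $p$, the mass of $F$ on $\{q^0\le1/\delta,\ |q-p|\ge\delta\}$ is at least $\delta$. On this set $\varrho^2\approx p^0$ by \eqref{kin}. Hence $v\sigma\gtrsim\sigma_0\varrho^{2+\beta}/(p^0q^0)\approx\sigma_0\nu$ there.
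\end{proof}

\begin{lemma}\label{L:param}
Let $\varphi$ be the azimuthal angle of $\omega$. Then
\begin{equation}\label{fwd}
p'^0=p^0\cos^2\tfrac\vartheta2+q^0\sin^2\tfrac\vartheta2+z,\qquad q'^0=p^0\sin^2\tfrac\vartheta2+q^0\cos^2\tfrac\vartheta2-z,
\end{equation}
where $|z|\le\sin\vartheta\sqrt{p^0q^0}$ and $z$ has mean zero in $\varphi$.

Next fix $p$, and let $\bar\varrho,\bar s$ be the values of $\varrho,s$ for the pair $(p,q')$. Collisions can be parametrized by $(q',\vartheta,\bar\varphi)$ with $\bar\varphi\in[0,2\pi)$, and then
\begin{equation}\label{carl}
v(p,q)\,d\omega\,dq=v(p,q')\,(1+\xi)\sec^4\tfrac\vartheta2\,\sin\vartheta\,d\vartheta\,d\bar\varphi\,dq',
\end{equation}
where $\xi=(\bar\varrho^2/\bar s)\tan^2\frac\vartheta2$ and $\varrho=\bar\varrho\sec\frac\vartheta2$. Moreover,
\begin{equation}\label{back}
p'^0\ge(1+\xi)\big(\sqrt{p^0}-\sqrt{q'^0}\big)^2\qquad\text{if }q'^0\le p^0 .
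\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be a unit four-vector that is Minkowski-orthogonal to $P$ and $Q$. Expanding the time direction in an orthonormal frame that contains $(P+Q)/\sqrt s$, $(P-Q)/\varrho$ and $e$, we find
\begin{equation}\label{e0}
(e^0)^2\le\frac{(p^0+q^0)^2}{s}-\frac{(p^0-q^0)^2}{\varrho^2}\le\frac{4p^0q^0}{s}.
\end{equation}
Now $2P'=P+Q+\cos\vartheta\,(P-Q)+\varrho\sin\vartheta\,e(\varphi)$ with such a vector $e(\varphi)$. This gives \eqref{fwd}.

For \eqref{carl} we start from the invariant form of the measure,
\[
v\,d\omega\,dq=\frac{s}{2p^0}\,\delta^{(4)}(P+Q-P'-Q')\,\frac{dq}{q^0}\frac{dp'}{p'^0}\frac{dq'}{q'^0},
\]
and integrate in $q$ and $p'$ with $q'$ fixed. Choose the frame in which
\[
P=\tfrac12(\sqrt{\bar s},0,0,-\bar\varrho),\qquad Q'=\tfrac12(\sqrt{\bar s},0,0,\bar\varrho).
\]
The delta function forces $P'=(W,p_\perp,-\bar\varrho/2)$ and $Q=(W,p_\perp,\bar\varrho/2)$. It leaves the measure $dp_\perp/(\bar\varrho W)=dW\,d\bar\varphi/\bar\varrho$, where $\bar\varphi$ is the angle of $p_\perp$. Writing $W=\frac12\sqrt{\bar s}\,(1+2\xi)$ with $\xi\ge0$, we obtain
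\[
s=(1+\xi)\bar s,\qquad P'=P+\xi(P+Q')+\sqrt{\xi(1+\xi)\bar s}\;\bar e,
\]
where $\bar e$ is a unit vector orthogonal to $P$ and $Q'$.

In the center-of-momentum frame one sees that $\bar\varrho=\varrho\cos\frac\vartheta2$. Hence $\xi\bar s=\varrho^2-\bar\varrho^2=\bar\varrho^2\tan^2\frac\vartheta2$, and
\[
dW=\frac{\bar\varrho^2}{2\sqrt{\bar s}}\,\sec^4\tfrac\vartheta2\,\sin\vartheta\,d\vartheta .
\]
This proves \eqref{carl}. Finally, \eqref{e0} for the pair $(P,Q')$ gives $p'^0\ge\big(\sqrt{(1+\xi)p^0}-\sqrt{\xi q'^0}\big)^2$ in the original frame, which implies \eqref{back}.
\end{proof}

\subsection{Weighted estimates}
Below, $\gamma_k$ denotes a sequence that depends only on the kernel and decreases to $0$. We enlarge it finitely many times.

\begin{lemma}\label{L:gain}
Let $k\ge6$ and $F,G\ge0$. For fixed $p$, write $G_<=G\one_{q^0\le p^0/k^2}$ and $G_>=G-G_<$. Then, at the point $p$,
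\begin{align}
(p^0)^k\cQ(F,G_<)&\le\gamma_k\,\nu\,|F|_k|G|_{1,1},\label{small}\\
(p^0)^k\cQ(F,G)&\le|F|_k\big\{\gamma_k\nu|G|_{1,1}+C_k\cN[G_>]\big\}\notag\\
&\qquad+|G|_k\big\{\gamma_k\nu|F|_{1,1}+C_k\cN[F_>]\big\}.\label{tame}
\end{align}
The part of $\cQ$ with $\vartheta\le\pi/2$ satisfies
\begin{equation}\label{half}
\cQ_{\vartheta\le\pi/2}(F,G)\lesssim|F|_0\,\cN[G].
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{carl}. If $q'^0\le p^0/k^2$, then $\bar s\ge k^2$ by \eqref{kin}. Hence $\bar\varrho\ge1$ and $1+\xi\ge1+\frac12\tan^2\frac\vartheta2\ge\frac12\sec^2\frac\vartheta2$. By \eqref{freq} and \eqref{back},
\[
v(p,q')\Phi(\varrho)\lesssim\nu(p)\,q'^0\sec^2\tfrac\vartheta2,\qquad (p^0/p'^0)^k\le16\,(1+\xi)^{-k}.
\]
So \eqref{small} holds with $\gamma_k=C\int\sigma_0\,(1+\frac12\tan^2\frac\vartheta2)^{4-k}d\omega$. This tends to $0$ by dominated convergence.

For $\vartheta\le\pi/2$ we have $(1+\xi)\sec^4\frac\vartheta2\le8$ and $\Phi(\varrho)\le2\Phi(\bar\varrho)$, which gives \eqref{half}. To prove \eqref{tame}, we apply \eqref{small} to $\cQ(F,G_<)$ and to $\cQ(G,F_<)$. What is left is at most
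\[
\cQ(F_>,G_>)=\cQ_{\vartheta\le\pi/2}(F_>,G_>)+\cQ_{\vartheta\le\pi/2}(G_>,F_>).
\]
Here we use \eqref{half} and $|F_>|_0\le k^{2k}(p^0)^{-k}|F|_k$.
\end{proof}

From \eqref{tame} and \eqref{freq} we obtain, for $k\ge6$,
\begin{equation}\label{bil}
|\nu^{-1}Q^+(F,G)|_k+|\nu^{-1}Q(F,G)|_k\le C_k|F|_k|G|_k .
\end{equation}
For functions of $(x,p)$ we also have
\begin{equation}\label{bil2}
[Q(F,G)]_{y,m}+[Q(G,F)]_{y,m}\le C_m\|G\|_{\infty,m+5}\,[\nu F]_{y,m},
\end{equation}
and the same holds with $\zeta_y$ replaced by $1$. This follows from Minkowski's inequality, the symmetries of the collision measure, the bound $p'^0\le2p^0q^0$, and \eqref{freq}.

For $r\ge1$, let $\chi_r$ be the indicator function of the set
\[
\{p^0+q^0\le r,\quad \varrho\ge1/r,\quad \sin\vartheta\ge1/r,\quad \sigma_0(\vartheta)\le r\}.
\]
It has all the symmetries of the collision measure. We split $K_B=K_B^c+K_B^s$ according to $\sigma=\chi_r\sigma+(1-\chi_r)\sigma$. By \eqref{carl}, $K_B^c$ has a bounded integral kernel with compact support:
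\begin{equation}\label{Kc}
|K^c_Bh(p)|\le C_r|B|_0\,\one_{p^0\le r}\int_{q^0\le r}|h|\,dq .
\end{equation}
The same bound holds for its gain part. If $|B|\le\Gamma$, then $|K_B^sh|\le\cK|h|$, where
\[
\cK h=\iint v\Phi\sigma_0(1-\chi_r)\,[2\Gamma(q')h(p')+\Gamma(p)h(q)]\,d\omega\,dq .
\]
We also introduce
\[
\cK^*\psi=\iint v\Phi\sigma_0(1-\chi_r)\,\Gamma(q)\,[\psi(p')+\psi(q')+\psi(q)]\,d\omega\,dq ,
\]
which is the transpose of $\cK$ with respect to $dp$.

\begin{lemma}\label{L:split}
Let $k\ge6$, $\eta>0$, $r_1\ge1$, and let $\Gamma\ge0$ satisfy $|\Gamma|_{k+6}\le\Lambda$. If $r$ is large enough, depending on $k,\eta,r_1,\Lambda$, then
\[
(p^0)^k\cK\big[(p^0)^{-k}\big]+(p^0)^{-k}\cK^*\big[(p^0)^k\big]\le
\begin{cases}(\gamma_k|\Gamma|_{1,1}+\eta)\,\nu&\text{for all }p,\\ \eta\,\nu&\text{for }p^0\le r_1.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $p^0\ge r_2$, where $r_2\ge r_1$ will be large. In this region we drop the factor $1-\chi_r$.

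In $\cK$ we split $\Gamma(q')$ at $q'^0=r_2/k^2$. The lower part is covered by \eqref{small}. The upper part has $|\cdot|_k$ norm at most $k^2\Lambda/r_2$, so by \eqref{tame} it contributes $O(\Lambda/r_2)\nu$. By \eqref{freq}, so does the term with $\Gamma(p)$.

In $\cK^*$, suppose first that $q^0\le p^0/k^2$. Then $\varrho\ge1$, so $v\Phi\lesssim\nu q^0$. By \eqref{fwd},
\[
\frac{(p'^0)^k+(q'^0)^k+(q^0)^k}{(p^0)^k}\le\Big(\cos\frac\vartheta2+\frac1k\Big)^{2k}+\Big(\sin\frac\vartheta2+\frac1k\Big)^{2k}+k^{-2k}.
\]
The right side is bounded uniformly in $k$, and it tends to $0$ for $0<\vartheta<\pi$. This part is therefore at most $\gamma_k|\Gamma|_{1,1}\nu$. If $q^0>p^0/k^2$, then all the energies are at most $C_kq^0$, and \eqref{freq} gives a contribution $O(\Lambda/r_2)\nu$. We fix $r_2$ so that the three errors sum to at most $\eta\nu$.

Now let $p^0\le r_2$. Since $q^0/2\le p'^0q'^0$ and $p'^0,q'^0\le2r_2q^0$, both terms are bounded by
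\[
C(k,\Lambda,r_2)\iint v\Phi\sigma_0(1-\chi_r)(q^0)^{-5}\,d\omega\,dq .
\]
By \eqref{freq} and the integrability of $\sigma_0$, this tends to $0$ as $r\to\infty$, uniformly for $p^0\le r_2$.
\end{proof}

\subsection{The linearized operator}
A function $B$ of $p$ and of any parameters is called a \emph{background} if
\begin{equation}\label{bg}
|B|\le\Gamma\in\cS,\qquad\nu[B]\ge c_0\nu
\end{equation}
for some $\Gamma$ and some $c_0>0$. By \eqref{lower}, Maxwellians with $\alpha$ in a compact subset of $\cA$ form a background. We call $k\ge6$ \emph{admissible} if $8\gamma_k|\Gamma|_{1,1}\le c_0$. For such $k$ and all large $r$, Lemma \ref{L:split} gives
\begin{equation}\label{S}
|\nu^{-1}\cK h|_k\le\tfrac{c_0}4|h|_k,\qquad \cK^*[(p^0)^k]\le\tfrac{c_0}4\nu(p^0)^k,\qquad |\cK h|_{1,k}\le\tfrac{c_0}4|\nu h|_{1,k}.
\end{equation}

\begin{lemma}\label{L:duh}
Let $B(t,x,p)$ be a background and let $k$ be admissible. Assume that
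\[
I=\|h(0)\|_{\infty,k}+\eps\sup_{t}\|S/\nu\|_{\infty,k}<\infty .
\]
Then $Dh=\eps^{-1}\cL_Bh+S$ has a unique solution that is bounded in $\|\cdot\|_{\infty,k}$ on finite intervals, and
\begin{equation}\label{crude}
U(t):=\sup_{t'\le t}\|h(t')\|_{\infty,k}\le Ce^{Ct/\eps}I .
\end{equation}
With $\rho_r=\int_{q^0\le r}|h|\,dq$, we have
\begin{multline}\label{duh}
(p^0)^k|h(t,x,p)|\le e^{-c_0\nu t/\eps}\|h(0)\|_{\infty,k}+\frac\eps{c_0}\sup_{t'}\|S/\nu\|_{\infty,k}+\frac14U(t)\\
+\frac{C_r}\eps\one_{p^0\le r}\int_0^te^{-c_0\nu(t-t')/\eps}\rho_r\big(t',x-(t-t')\hat p\big)\,dt' .
\end{multline}
For $p^0\le r_1$, the factor $\frac14$ may be replaced by any $\eta>0$ if $r$ is increased. The same statements hold for the homogeneous equation.
\end{lemma}

\begin{proof}
We use Duhamel's formula with the damping $\nu[B]/\eps$. Then \eqref{duh} follows from \eqref{Kc}, \eqref{S} and $\int_0^t(c_0\nu/\eps)e^{-c_0\nu t'/\eps}dt'\le1$. The same estimates show that the Duhamel map is a contraction for the norm $\sup_te^{-Ct/\eps}\|h(t)\|_{\infty,k}$ when $C$ is large. The improvement for $p^0\le r_1$ is the second case of Lemma \ref{L:split}.
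\end{proof}

Now let $B=\M$ be a Maxwellian. Since $\M(p)\M(q)=\M(p')\M(q')$,
\begin{equation}\label{dual}
\M^{-1}\cL_\M(\M\psi)=\iint v\sigma\M(q)\,[\psi(p')+\psi(q')-\psi(p)-\psi(q)]\,d\omega\,dq .
\end{equation}
In the same way, $|\M^{-1}K^s_\M(\M\psi)|\le\cK^*|\psi|$. We define
\[
Lg=-\M^{-1/2}\cL_\M(\M^{1/2}g)=\nu[\M]g-\tilde K^sg-\tilde K^cg,\qquad \|g\|_\nu^2=\int\nu[\M]g^2\,dp ,
\]
and we write $(\cdot,\cdot)$ for the inner product of $L^2_p$.

\begin{lemma}\label{L:coer}
For large $r$ we have $|(\tilde K^sg,\tilde g)|\le\frac14\|g\|_\nu\|\tilde g\|_\nu$. Moreover $L\ge0$, and for each Maxwellian there is $\delta>0$ with
\begin{equation}\label{coer}
(Lg,g)+|\mo{\sqrt\M g}|^2\ge\delta\|g\|_\nu^2 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\tilde K^s$ is dominated by the symmetric kernel in which the loss part is given a plus sign. By \eqref{S}, the latter maps $\sqrt\M(p^0)^k$ to a function that is at most $\frac14\nu[\M]\sqrt\M(p^0)^k$. Schur's test gives the first claim.

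By \eqref{dual}, with $g=\sqrt\M\psi$,
\[
(Lg,g)=\frac14\iiint v\sigma\M(p)\M(q)\,[\psi(p')+\psi(q')-\psi(p)-\psi(q)]^2 .
\]
Since $\sigma>0$, this vanishes only if $\psi=a\cdot\phi$ for some $a\in\R^5$. The left side of \eqref{coer} is therefore positive for $g\ne0$. By \eqref{Kc}, $\tilde K^c$ is a Hilbert--Schmidt operator. So this form is a compact perturbation of a form that is at least $\frac34\|g\|_\nu^2$, and \eqref{coer} follows.
\end{proof}

We will also need the following consequence. Let $\M(t,x)$ be a regular Euler flow, let $A(t,x)$ be uniformly bounded operators on $L^2_p$, and let $f\in L^\infty_tL^2_{x,p}$. Then the problem
\begin{equation}\label{geq}
Dg+\eps^{-1}Lg=Ag+f,\qquad g(0)=0,
\end{equation}
has a solution with $g\in L^\infty_tL^2_{x,p}$ and $\sqrt\nu g\in L^2_{t,x,p}$, and this solution satisfies the energy identity. Indeed, the energy identity for $D+\nu[\M]/\eps$ holds along each characteristic. With it, the bound for $\tilde K^s$ gives a contraction in the norm whose square is $\int e^{-2\Lambda t}\int(\Lambda\|g\|^2_{L^2_p}+\eps^{-1}\|g\|_\nu^2)\,dx\,dt$, for $\Lambda$ large. The same holds without the variable $x$.

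\section{Relaxation for the homogeneous equation}\label{S:hom}

In this section the kernel is hard, so that $1\le\nu\le p^0$. We take $\Fin$ and $\M$ as in Theorem \ref{T2}, and we write $\M_0=\M(0)$. The variable $x$ is only a parameter.

\begin{proposition}\label{P:relax}
The problem $\partial_\tau G=Q(G,G)$, $G(0)=\Fin$, has a global solution $G\ge0$. This solution is a background, and $\Pi_0:=G-\M_0$ belongs to $\cE$.
\end{proposition}

We first state two lemmas and deduce the proposition from them. The lemmas are proved afterwards. Let $H(F)=\int F\log F\,dp$ and
\[
\cD(F)=\iiint v\sigma\Big(\sqrt{F(p')F(q')}-\sqrt{F(p)F(q)}\Big)^2d\omega\,dq\,dp .
\]

\begin{lemma}[Compactness]\label{L:compact}
Let $F_n\ge0$ be bounded in $\cS$, with $\inf_n\int F_n>0$ and $\cD(F_n)\to0$. Then a subsequence converges almost everywhere to a Maxwellian.
\end{lemma}

\begin{lemma}[Linear decay]\label{L:decay}
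Let $B(\tau,x,p)$ be a background such that, for every $k$, $\|B(\tau)-\M_0\|_{\infty,k}\to0$ as $\tau\to\infty$. For every large $k$ there are $\lambda_0,C>0$ such that solutions of $\partial_\tau h=\cL_Bh+S$ satisfy
\begin{equation}\label{decay}
\sup_\tau e^{\lambda\tau}|h|_k\le C\Big\{|h(0)|_k+\sup_\tau e^{\lambda\tau}\big(|S/\nu|_k+|\mo h|\big)\Big\}
\end{equation}
for all $x$ and all $0\le\lambda\le\lambda_0$.
\end{lemma}

\subsection{Proof of Proposition \ref{P:relax}}
All constants in this proof are uniform in $x$.

\medskip\noindent\emph{Step 1: conservation laws and entropy.}
Let $G\ge0$ be a solution that is bounded in $\cS$ on a finite interval. Then $\mo G=\mo{\M_0}$, and we claim that
\begin{equation}\label{H}
H(G(\tau_2))+\int_{\tau_1}^{\tau_2}\cD(G)\,d\tau\le H(G(\tau_1)).
\end{equation}
Put $G_\eta=G+\eta e^{-p^0}$, so that $|\log G_\eta|\lesssim|\log\eta|+p^0$. We have
\[
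\frac d{d\tau}H(G_\eta)=\int Q(G_\eta,G_\eta)\log G_\eta\,dp+O(\eta|\log\eta|).
\]
The integral is at most $-\cD(G_\eta)$, because $(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$. Letting $\eta\to0$ gives \eqref{H}.

It follows that $\int G\log_+G$ is bounded in terms of the data. By \eqref{lower} there is $c_0>0$, depending only on the data, such that $\nu[G]\ge2c_0\nu$ and $\nu[\M_0]\ge2c_0\nu$. Let $e_0=1+\sup_x|\Fin|_{1,1}$, and fix $k_1\ge6$ with $8\gamma_{k_1}e_0\le c_0$.

\medskip\noindent\emph{Step 2: local existence.}
Let $\Lambda=|G(0)|_{k_1}$ and $G^0=G(0)$. Define $G^{n+1}\ge0$ by
\[
\partial_\tau G^{n+1}+\nu[G^n]G^{n+1}=Q^+(G^n,G^n),\qquad G^{n+1}(0)=G(0).
\]
Suppose that $|G^n|_{k_1}\le2\Lambda$ and $|G^n-G(0)|_{k_1-1}\le C_1\Lambda^2\tau$ on $[0,\tau_0]$. If $\tau_0$ is small, then $\nu[G^n]\ge c_0\nu$ and $|G^n|_{1,1}\le e_0$. By \eqref{freq} we have $\cN[G^n_>]\lesssim k^2\Lambda\nu/p^0\le k^2\Lambda$. Hence \eqref{tame} gives, for every $k\ge k_1$,
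\[
|G^{n+1}(\tau)|_k\le|G(0)|_k+\frac14\sup_{[0,\tau]}|G^n|_k+C_k\Lambda\int_0^\tau|G^n|_k\,d\tau' .
\]
For $k=k_1$, this and \eqref{bil} close the induction with $\tau_0=\tau_0(\Lambda)$. For larger $k$, Gronwall's inequality then bounds the sequence in $\cS$ on the same interval.

The differences $d^n=G^n-G^{n-1}$ satisfy
\[
\partial_\tau d^{n+1}+\nu[G^n]d^{n+1}=Q^+(G^n+G^{n-1},d^n)-G^n\nu[d^n].
\]
By \eqref{Kc} and \eqref{S}, the right side is at most $(c_0\nu/4+C)(p^0)^{-k}|d^n|_k$ in absolute value. The iteration therefore converges in the norm $\sup_\tau e^{-C'\tau}|\cdot|_k$ for $C'$ large. By Step 1 it can be restarted as long as $|G|_{k_1}$ stays bounded.

\medskip\noindent\emph{Step 3: the second moment.}
Let $m_j=|G|_{1,j}$ and $a=\beta/2<1$. By \eqref{fwd}, the average of $p'^0q'^0$ in $\varphi$ is at least $\frac14(p^0)^2\sin^2\vartheta-p^0q^0$. Conservation of energy and Lemma \ref{L:freq} give
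\[
\frac{dm_2}{d\tau}=\iiint v\sigma\,G(p)G(q)\,(p^0q^0-p'^0q'^0)\le Cm_{1+a}^2-c\,m_{2+a}.
\]
By H\"older's inequality, $m_{1+a}^2\le m_1^{2/(1+a)}m_{2+a}^{2a/(1+a)}$, and $2a/(1+a)<1$. Thus $dm_2/d\tau\le C-\frac c2m_2$, and $m_2$ is bounded uniformly in time.

\medskip\noindent\emph{Step 4: pointwise bounds.}
Fix $k\ge k_1$. We claim that
\begin{equation}\label{ptw}
(p^0)^kQ^+(G,G)\le c_0\nu|G|_k+C_k .
\end{equation}
By Lemma \ref{L:freq}, $\cN[G_>]\lesssim\nu k^2m_2/p^0$. So \eqref{tame} gives \eqref{ptw} for $p^0\ge r_1$, with $r_1=r_1(k)$ large.

For $p^0\le r_1$, write $G=G^\flat+G^\sharp$, where $G^\flat=G\one_{\{G\le\Lambda,\ p^0\le\Lambda\}}$ and $\Lambda$ is now a large parameter. By symmetry and \eqref{half},
\[
Q^+(G,G)=2Q^+_{\vartheta\le\pi/2}(G,G)\le Cr_1|G|_k|G^\sharp|_{1,1}+2Q^+(G^\flat,G).
\]
The bounds on $m_2$ and $\int G\log_+G$ show that $|G^\sharp|_{1,1}\to0$ as $\Lambda\to\infty$, uniformly in $\tau$. We fix $\Lambda$ so that the first term is small compared with $r_1^{-k}|G|_k$. We then apply \eqref{Kc} and the second case of Lemma \ref{L:split} with $\Gamma=\Lambda\one_{p^0\le\Lambda}$. This bounds the last term by $\eta|G|_k+C_\eta m_0$ for any $\eta>0$, and \eqref{ptw} follows.

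Since $\nu[G]\ge2c_0\nu$, Duhamel's formula and \eqref{ptw} give
\[
\sup|G|_k\le|\Fin|_k+\tfrac12\sup|G|_k+C_k .
\]
Hence $G$ is global and bounded in $\cS$, so it is a background.

\medskip\noindent\emph{Step 5: convergence.}
The relative entropy $H(G)-H(\M_0)\ge0$ is non-increasing. We claim that it tends to $0$ uniformly in $x$. Otherwise, \eqref{H} provides points $(\tau_n,x_n)$ at which it is at least some $\eta>0$, while $\cD(G(\tau_n,x_n))\to0$. By Lemma \ref{L:compact}, along a subsequence $G(\tau_n,x_n)$ tends to a Maxwellian. We may assume that $\M_0(x_n)$ also tends to a Maxwellian. The two limits have the same moments, so they coincide. By dominated convergence the relative entropy tends to $0$, which is a contradiction.

Pinsker's inequality now gives $\sup_x|\Pi_0(\tau)|_{1,0}\to0$. Moreover,
\begin{equation}\label{Pi0}
\partial_\tau\Pi_0=\cL_B\Pi_0,\qquad B=\tfrac12(G+\M_0),
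\end{equation}
and $B$ is a background. Let $\ell=\limsup_{\tau\to\infty}\|\Pi_0(\tau)\|_{\infty,k}$, which is finite. We apply the homogeneous version of \eqref{duh} from a time $\tau_1$, let $\tau\to\infty$, and then let $\tau_1\to\infty$. This gives $\ell\le\ell/4$ for all large $k$, so $\ell=0$.

\medskip\noindent\emph{Step 6: the rate and the derivatives.}
Since $\mo{\Pi_0}=0$, Lemma \ref{L:decay} applied to \eqref{Pi0} shows that $\|\Pi_0\|_{\infty,k}$ decays exponentially. The difference $G(x)-G(y)$ solves the linear equation with background $\frac12(G(x)+G(y))$. By \eqref{crude}, $G$ is therefore Lipschitz in $x$ on bounded time intervals, in every norm $|\cdot|_k$. The same estimate, applied to successive difference quotients, shows that $G$ is smooth in $x$. For $\iota\neq0$ we have
\[
\partial_\tau\partial^\iota\Pi_0=\cL_G\,\partial^\iota\Pi_0+S_\iota,\qquad\mo{\partial^\iota\Pi_0}=0 .
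\]
Each term of $S_\iota$ is a collision term between a lower order derivative of $\Pi_0$ and either another such derivative or a derivative of $\M_0$. By \eqref{bil}, Lemma \ref{L:decay} and induction on $|\iota|$, we conclude that $\Pi_0\in\cE$. \qed

\subsection{Proof of Lemma \ref{L:compact}}
We pass to subsequences without comment. Let $Q_1$ and $\nu_1$ denote the operators with $\sigma=1$. Since $\sigma>0$, we have $F_n(p')F_n(q')-F_n(p)F_n(q)\to0$ almost everywhere. By dominated convergence,
\begin{equation}\label{Q1}
u_n-F_n\nu_1[F_n]\to0\ \text{ in }L^1,\qquad u_n:=Q_1^+(F_n,F_n).
\end{equation}
Let $F\not\equiv0$ and $u$ be the weak-$*$ limits of $F_n$ and $u_n$ in $L^\infty$. Then $\nu_1[F_n]\to\nu_1[F]>0$ pointwise.

We show that $u_n\to u$ in $L^2_{loc}$. Let $\psi_n$ be the restriction of $u_n-u$ to a ball, and let $\bar\psi_n(p,q)=\frac1{4\pi}\int\psi_n(p')\,d\omega$. This average depends only on $P+Q$. With $J=e^{-p^0}$, the symmetries of the collision measure give
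\[
4\pi\iint vJ(p)J(q)\,\bar\psi_n^{\,2}\,dq\,dp=\int\psi_n\,Q_1^+(J,J\psi_n)\,dp .
\]
By \eqref{carl}, for each $p$ the number $Q_1^+(J,J\psi_n)(p)$ is the integral of $\psi_n$ against a fixed integrable function. It therefore tends to $0$, and it is uniformly bounded. Hence $\bar\psi_n\to0$ almost everywhere along a subsequence, and
\[
\int\psi_nu_n\,dp=4\pi\iint vF_n(p)F_n(q)\,\bar\psi_n\,dq\,dp\to0 .
\]
This gives $\int\psi_n^2\to0$. By \eqref{Q1}, $F_n\to F$ almost everywhere. Thus $F(p)F(q)=F(p')F(q')$ almost everywhere.

It remains to show that $F$ is smooth and positive, for then $\log F$ is a collision invariant. Let $d\mu=F\,dp/p^0$. In the rest of this proof, dots and gradients refer to the Minkowski product. For $a\in\R^4$, define the four-vector $X$ by
\[
X\cdot Z=\det(P,Q,a,Z)=\tfrac12\det(P-Q,P+Q,a,Z).
\]
The flow $(\dot P,\dot Q)=(X,-X)$ fixes $P+Q$ and rotates each collision sphere. Since $F(p)F(q)$ is almost everywhere a function of $P+Q$, this flow preserves $\mu\otimes\mu$. Testing with $\psi(P)\,(w\cdot Q)$, where $\psi\in C_c^\infty(\R^4)$ and $w\in\R^4$, we get
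\[
\int\det(P,\mathsf Tw,a,\nabla\psi)\,d\mu(P)=\int\det(P,\mathsf I,a,w)\,\psi\,d\mu(P),
\]
where $\mathsf I=\int Q\,d\mu(Q)$ and $\mathsf Tw=\int(w\cdot Q)\,Q\,d\mu(Q)$. The map $\mathsf T$ is invertible, because $w\cdot\mathsf Tw>0$ for $w\ne0$.

The vector fields $\psi\mapsto\det(P,\tilde w,a,\nabla\psi)$, with $\tilde w,a\in\R^4$, are generators of the Lorentz group. They preserve $dp/p^0$ and span the tangent space of the mass shell at every point. The identity above therefore shows that $\partial F/\partial p^i=V_iF$ in distributions, with smooth functions $V_i$. So $F$ is smooth. Since $F\not\equiv0$, it vanishes nowhere. \qed

\subsection{Proof of Lemma \ref{L:decay}}
Suppose first that $B=M$ is a fixed Maxwellian. Take an admissible $m$ and any $k\ge m+5$. We work on a finite interval, with constants independent of its length, and we let $Z$ be the expression in braces in \eqref{decay}. Using \eqref{geq}, define $g$ and $h_1$ by
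\[
\partial_\tau g+Lg=M^{-1/2}K^c_Mh_1,\qquad g(0)=0,\qquad h_1=h-\sqrt Mg .
\]
Then $\partial_\tau h_1+\nu[M]h_1=K_M^sh_1+S$. By \eqref{S},
\[
\frac d{d\tau}|h_1|_{1,m}+\frac{3c_0}4|h_1|_{1,m}\le|S|_{1,m}\lesssim|S/\nu|_k .
\]
So $|h_1|_{1,m}\lesssim Ze^{-\lambda\tau}$ for $\lambda\le c_0/2$. The same bound then holds for $\mo{\sqrt Mg}=\mo h-\mo{h_1}$.

The energy identity for $g$, together with \eqref{Kc} and \eqref{coer}, gives $\|g\|_{L^2}\lesssim Ze^{-\lambda\tau}$ for small $\lambda$. Hence $\int_{q^0\le r}|h|\,dq\lesssim Ze^{-\lambda\tau}$. We now repeat the proof of \eqref{duh} with the weight $e^{\lambda\tau}$. For $\lambda\le c_0/2$ the factor $\frac14$ becomes $\frac12$, and \eqref{decay} follows.

By \eqref{bil}, there is $\eta(M)>0$ such that \eqref{decay} persists whenever $\sup_\tau|B-M|_k\le\eta(M)$. Indeed, we may include $\cL_{B-M}h$ in $S$ and absorb it. By compactness, we can choose finitely many Maxwellians $M$ such that every $\M_0(x)$ is within $\eta(M)/2$ of one of them. So \eqref{decay} holds from some time $\tau_0$ on, where $\tau_0$ does not depend on $x$. On $[0,\tau_0]$ we use \eqref{crude}. \qed

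\section{The hydrodynamic limit}\label{S:limit}

\subsection{The Hilbert expansion}
In this subsection the kernel is any one that satisfies \eqref{hyp}. The Hilbert coefficients are the solutions of
\begin{equation}\label{hier}
F_0=\M,\qquad DF_j=\cL_\M F_{j+1}+\sum_{i=1}^jQ(F_i,F_{j+1-i})\quad(j\ge0).
\end{equation}

\begin{proposition}\label{P:hilbert}
Let $\M$ be a regular Euler flow, and prescribe $\mo{F_j(0)}\in C_b^\infty$ for $j\ge1$. Then \eqref{hier} has regular solutions with these initial moments, and $F_j$ depends only on the data prescribed up to order $j$. For all $j$ and $\iota$ there are $C$ and $\ell$ such that $|\partial_{t,x}^\iota F_j|\le C(p^0)^\ell\M$.
\end{proposition}

\begin{proof}
Let $Z_\ell=\{\psi:|\psi|_{-\ell}<\infty\}$ with $\ell$ admissible, and define
\[
\mathsf A_\alpha\psi=-\M^{-1}\cL_\M(\M\psi)+\phi\cdot\mo{\M\psi}.
\]
By \eqref{dual} and \eqref{freq}, $\mathsf A_\alpha:Z_\ell\to\nu Z_\ell$ is bounded, and it depends smoothly on $\alpha$ in operator norm.

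We claim that $\mathsf A_\alpha$ is invertible. For $f\in\nu Z_\ell$, the bound \eqref{coer} and the Lax--Milgram lemma give a unique solution $\psi\in L^2(\nu\M\,dp)$ of $\mathsf A_\alpha\psi=f$. By \eqref{Kc},
\[
\nu[\M]\psi-\M^{-1}K^s_\M(\M\psi)=f+\M^{-1}K_\M^c(\M\psi)-\phi\cdot\mo{\M\psi}\in\nu Z_\ell .
\]
The Neumann series that inverts the left side converges in $L^2(\nu\M\,dp)$ by Lemma \ref{L:coer}, and in $Z_\ell$ by \eqref{S}. So $\psi$ has a representative in $Z_\ell$, and the claim follows. The inverse is then smooth in $\alpha$ as well. If $\mo{\M f}=0$, taking moments gives $A^0\mo{\M\psi}=0$, and hence $\cL_\M(\M\psi)=-\M f$.

Suppose that $F_0,\dots,F_j$ have been constructed and that $\mo{DF_j}=0$. For $j=0$, this condition is the rE system. Put
\[
f=\M^{-1}\Big\{\sum_{i=1}^jQ(F_i,F_{j+1-i})-DF_j\Big\},
\]
so that $\mo{\M f}=0$. Since $\M(p)\M(q)=\M(p')\M(q')$, each $(t,x)$ derivative of $f$ is bounded in some $\nu Z_\ell$. Hence each derivative of $\psi=\mathsf A_\alpha^{-1}f$ is bounded in some $Z_\ell$.

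For any $w(t,x)\in\R^5$, the function $F_{j+1}=\M(\psi+\phi\cdot w)$ solves \eqref{hier}, and $\mo{F_{j+1}}=A^0w$. The condition $\mo{DF_{j+1}}=0$ reads
\[
\partial_t(A^0w)+\sum_a\partial_a(A^aw)=-\sum_a\partial_a\mo{\hat p^a\M\psi}.
\]
This is a linear symmetric hyperbolic system. We solve it with the prescribed data, which completes the induction.
\end{proof}

By \eqref{hier} and \eqref{bil}, the sum $U^\eps=\sum_{j\le N}\eps^jF_j$ satisfies
\begin{equation}\label{outer}
\|\eps^{-1}Q(U^\eps,U^\eps)-DU^\eps\|_{\infty,k}\le C_k\eps^N\qquad\text{for every }k.
\end{equation}

\begin{remark}\label{R:pos}
By Proposition \ref{P:hilbert}, $U^\eps\ge\M(1-C\eps(p^0)^\ell)$ for some $\ell$. So $U^\eps$ can be negative only where $p^0\gtrsim\eps^{-1/\ell}$, and its negative part is $O(\eps^j)$ in $\|\cdot\|_{\infty,k}$ for all $j$ and $k$. The positive part of $U^\eps(0)$ is therefore an admissible datum in Theorem \ref{T1}.
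\end{remark}

\subsection{The initial layer}
Now let the kernel be hard, and take $G$ and $\Pi_0$ from Proposition \ref{P:relax}. We look for an approximate solution
\begin{equation}\label{Fa}
F_a(t)=U^\eps(t)+\Pi^\eps(t/\eps),\qquad\Pi^\eps=\sum_{j=0}^N\eps^j\Pi_j .
\end{equation}
Taylor's formula gives, in every norm $\|\cdot\|_{\infty,k}$,
\[
U^\eps(\eps\tau)=\sum_{j=0}^N\eps^j\bar F_j(\tau)+O\big(\eps^{N+1}(1+\tau)^{N+1}\big),\qquad \bar F_j=\sum_{i=0}^j\frac{\tau^i}{i!}\partial_t^iF_{j-i}(0).
\]
We require that
\[
\partial_\tau\Pi^\eps+\eps\hat p\cdot\nabla_x\Pi^\eps-\cL_{U^\eps(\eps\tau)}\Pi^\eps-Q(\Pi^\eps,\Pi^\eps)
\]
vanish through order $\eps^N$. At order zero this is the equation for $\Pi_0$. For $j\ge1$ it reads
\begin{equation}\label{layer}
\partial_\tau\Pi_j-\cL_G\Pi_j=-\hat p\cdot\nabla_x\Pi_{j-1}+\sum_{i=1}^{j-1}Q(\Pi_i,\Pi_{j-i})+\sum_{i=1}^j\cL_{\bar F_i}\Pi_{j-i}.
\end{equation}

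Suppose that $F_i$ and $\Pi_i\in\cE$ are known for $i<j$. We construct $F_j$ by Proposition \ref{P:hilbert}, with
\[
\mo{F_j(0)}=-\int_0^\infty\mo{\hat p\cdot\nabla_x\Pi_{j-1}}\,d\tau .
\]
We then solve \eqref{layer} with $\Pi_j(0)=-F_j(0)$, using Lemma \ref{L:duh}. The right side of \eqref{layer} belongs to $\cE$, and taking moments gives
\[
\mo{\Pi_j(\tau)}=\int_\tau^\infty\mo{\hat p\cdot\nabla_x\Pi_{j-1}}\,d\tau' .
\]
This decays exponentially, together with its $x$ derivatives. We apply Lemma \ref{L:decay} to $\Pi_j$, and then to its derivatives as in Step 6 above. This gives $\Pi_j\in\cE$.

By construction, $F_a(0)=\Fin$. The terms left over in the layer equation are $O(\eps^{N+1})$, because $\Pi_j\in\cE$ absorbs the powers of $\tau$. Hence \eqref{outer} also holds with $F_a$ in place of $U^\eps$. Finally,
\[
F_a=\M(t)+O(\eps+e^{-\lambda t/\eps})\qquad\text{and}\qquad F_a=G(t/\eps)+O(\eps+t)
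\]
in each norm $\|\cdot\|_{\infty,k}$. We use the first formula for $t\ge\sqrt\eps$ and the second for $t\le\sqrt\eps$. By \eqref{freq}, they give $\nu[F_a]\ge c_0\nu$ for small $\eps$.

\subsection{Estimates for the remainder}
Let $F_a=U^\eps$ in the setting of Theorem \ref{T1}, and let $F_a$ be given by \eqref{Fa} in the setting of Theorem \ref{T2}. In both cases, for small $\eps$, the functions $F_a$ and $\M$ satisfy \eqref{bg} with $\Gamma$ and $c_0$ independent of $\eps$. Moreover, for every $k$,
\begin{equation}\label{approx}
\int_0^T\|F_a-\M\|_{\infty,k}\,dt\lesssim\eps,\qquad \|S_a\|_{\infty,k}\lesssim\eps^N,\qquad S_a:=\frac1\eps Q(F_a,F_a)-DF_a .
\end{equation}
Nothing else about $F_a$ will be used.

We fix an admissible $m$ and take $k\ge m+6$. In the setting of Theorem \ref{T1} we have $\|F_a\|_{\infty,5}\le\|\M\|_{\infty,5}+1$ and $\nu[F_a]\ge\frac12\nu[\M]$ for small $\eps$. So in that setting $m$ depends only on $\sigma$ and the range of $\alpha$.

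The two estimates below concern the solution, given by Lemma \ref{L:duh}, of the linear equation
\begin{equation}\label{lin}
DR=\eps^{-1}\cL_{F_a}R+S .
\end{equation}
We write $\tn h=\sup_y\int_0^T[h(t)]_{y,m}\,dt$.

\begin{lemma}[$L^2$ estimate]\label{L2}
Solutions of \eqref{lin} satisfy
\[
\sup_{t\le T}\|R\|_{2,m}+\tn{\nu R}\lesssim\|R(0)\|_{2,m}+\tn S .
\]
\end{lemma}

\begin{lemma}[$L^\infty$ estimate]\label{Linf}
Solutions of \eqref{lin} satisfy
\[
\sup_{t\le T}\|R\|_{\infty,k}\lesssim\|R(0)\|_{\infty,k}+\eps\sup_{t\le T}\|S/\nu\|_{\infty,k}+\eps^{-3/2}\sup_{t\le T}\|R\|_{2,m}.
\]
\end{lemma}

We first deduce the theorems from these lemmas.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $N\ge3$. The function $F=F_a+R$ solves \eqref{rB} exactly when $R$ solves \eqref{lin} with $S=S_a+\eps^{-1}Q(R,R)$. Put
\[
X(R)=\sup_t\|R\|_{\infty,k}+\eps^{-3/2}\Big\{\sup_t\|R\|_{2,m}+\tn{\nu R}\Big\}.
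\]
For fixed $\eps$, this norm is equivalent to its first term. Let $\mathcal TR$ be the solution of \eqref{lin} with data $R_0$ and source $S_a+\eps^{-1}Q(R,R)$. The two lemmas, together with \eqref{bil}, \eqref{bil2} and \eqref{approx}, give
\begin{align*}
X(\mathcal TR)&\le C(E+\eps^{N-3/2})+C\eps^{-1}X(R)^2,\\
X(\mathcal TR-\mathcal T\tilde R)&\le C\eps^{-1}\big(X(R)+X(\tilde R)\big)X(R-\tilde R).
\end{align*}
We have $E+\eps^{N-3/2}\le(\kappa+\sqrt\eps)\eps$. So for small $\kappa$ and $\eps$, the map $\mathcal T$ is a contraction of the ball $X\le2C(E+\eps^{N-3/2})$. This proves existence and \eqref{mainest}. In particular $\|R\|_{\infty,k}\lesssim\eps$.

\emph{Non-negativity.} For small $\eps$ we have $\nu[F]\ge c_0\nu/2$. Let $F_-$ be the negative part of $F$, so that $Q^+(F,F)\ge-2Q^+(|F|,F_-)$. We apply \eqref{Kc} and \eqref{S} to $|F_a|$, and \eqref{bil} to $|R|$. This gives
\[
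2(p^0)^kQ^+(|F|,F_-)\le\big\{(c_0/4+C\eps)\nu+C\big\}\|F_-\|_{\infty,k}.
\]
Since $F(0)\ge0$, Duhamel's formula shows that $Y(t)=\sup_{t'\le t}\|F_-(t')\|_{\infty,k}$ satisfies
\[
Y(t)\le\Big(\frac12+C\eps\Big)Y(t)+\frac C\eps\int_0^tY\,dt' .
\]
Hence $Y=0$.

\emph{Uniqueness.} Let $F+d$ be another solution with the same data that is bounded in $\|\cdot\|_{\infty,k}$. Then $d$ solves \eqref{lin} with $S=\eps^{-1}\{\cL_Rd+Q(d,d)\}$. Let $Y(t)=\sup_{t'\le t}\|d(t')\|_{\infty,k-1}$. By \eqref{bil}, $Dd$ is bounded in $\|\cdot\|_{\infty,k-1}$, so $Y(t)\le C_\eps t$. For $t\le\eps$, the estimate \eqref{crude} gives $Y\le C(\eps+Y)Y$. Thus $d=0$ on an interval whose length depends only on $\eps$ and the bounds for the two solutions. Repeating the argument covers $[0,T]$. This completes the proof of Theorem \ref{T1}.

In Theorem \ref{T2} we have $R_0=0$. We apply the above with $N+3$ in place of $N$. The remainder is then $O(\eps^{N+3/2})$, and the three additional terms of the expansion are $O(\eps^{N+1})$. This proves \eqref{allorders}. The last estimate of the theorem follows from the case $N=0$, since $\Pi_0\in\cE$.
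\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix $y$ and write $\zeta=\zeta_y$. Then $\zeta R$ solves \eqref{lin} with the source $\hat S=\zeta S+(\hat p\cdot\nabla\zeta)R$, and $|\nabla\zeta|\le\zeta$. Choose $r$ so that \eqref{S} holds with the exponent $m$. Using \eqref{geq}, define $g$ and $R_1$ by
\begin{equation}\label{g}
Dg+\frac1\eps Lg=\frac1\eps\M^{-1/2}K^c_{F_a}R_1,\qquad g(0)=0,\qquad R_1=\zeta R-\sqrt\M g .
\end{equation}
Subtracting the equation for $\sqrt\M g$ from that for $\zeta R$, we obtain
\begin{equation}\label{R1}
DR_1+\frac{\nu[F_a]}\eps R_1=\frac1\eps K^s_{F_a}R_1+\frac1\eps\cL_{F_a-\M}(\sqrt\M g)-(D\sqrt\M)g+\hat S .
\end{equation}
The term $(D\sqrt\M)g$ is the one that leads to \eqref{old} in \cite{SS}. Here it is measured only with a polynomial weight.

Let $f(t,p)=\|R_1(t,\cdot,p)\|_{L^2_x}$, and let $w(t,p)$ be the $L^2_x$ norm of the right side of \eqref{R1}. By Duhamel's formula, $f$ is at most the solution of $\partial_t\tilde f+c_0\nu\tilde f/\eps=w$ with the same data. Hence
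\begin{equation}\label{f}
f(t,p)+\frac{c_0\nu}\eps\int_0^tf\,dt'\le f(0,p)+\int_0^tw\,dt' .
\end{equation}
The functions $\sqrt\M$ and $D\sqrt\M$ are bounded in $\cS$. Minkowski's inequality, \eqref{S}, \eqref{bil2} and the Cauchy--Schwarz inequality in $p$ therefore give
\[
|w|_{1,m}\le\frac{c_0}{4\eps}|\nu f|_{1,m}+C\Big(1+\frac{\|F_a-\M\|_{\infty,m+5}}\eps\Big)\|g\|_{L^2_{x,p}}+|f|_{1,m}+[S]_{y,m}.
\]
Since $L\ge0$, the energy identity for \eqref{g} and \eqref{Kc} give
\[
\|g(t)\|_{L^2_{x,p}}\lesssim\frac1\eps\int_0^t\int_{q^0\le r}f\,dq\,dt'\lesssim\frac1\eps\int_0^t|\nu f|_{1,m}\,dt' .
\]

Put $Y(t)=|f(t)|_{1,m}+\eps^{-1}\int_0^t|\nu f|_{1,m}\,dt'$. This is finite because $k\ge m+5$. We multiply \eqref{f} by $(p^0)^m$, integrate in $p$, and absorb the first term in the bound for $w$. The result is
\[
Y(t)\lesssim\|R(0)\|_{2,m}+\tn S+\int_0^t\Big(1+\frac{\|F_a-\M\|_{\infty,m+5}}\eps\Big)Y\,dt' .
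\]
By \eqref{approx}, the coefficient of $Y$ has a bounded integral over $[0,T]$. Gronwall's inequality gives $Y\lesssim\|R(0)\|_{2,m}+\tn S$. Since $\zeta R=R_1+\sqrt\M g$, this bounds both $[R(t)]_{y,m}$ and $\int_0^T[\nu R]_{y,m}\,dt$, uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Linf}]
We use the notation $I$, $U=U(T)$ and $\rho_r$ of Lemma \ref{L:duh}. Fix $r_1$ so that \eqref{duh} holds with $r=r_1$. Then
\begin{equation}\label{U}
U\lesssim I+\sup_{t,x}\rho_{r_1}.
\end{equation}
Given $\eta>0$, we use \eqref{duh} a second time, for $p^0\le r_1$, with a larger $r$ for which $\frac14$ is replaced by $\eta$. Integrating over $p^0\le r_1$ gives
\[
\rho_{r_1}(t,x)\le CI+C\eta U+\frac{C_\eta}\eps\int_0^te^{-c(t-t')/\eps}\int_{p^0\le r_1}\rho_r\big(t',x-(t-t')\hat p\big)\,dp\,dt' .
\]
The times with $t-t'\le\delta\eps$ contribute at most $C_\eta\delta U$. For the other times, the map $p\mapsto x-(t-t')\hat p$ is injective, with Jacobian $(t-t')^3(p^0)^{-5}$, and its image lies in the ball $B(x,T)$. By the Cauchy--Schwarz and Minkowski inequalities, the inner integral is at most
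\[
C(\delta\eps)^{-3/2}\|\rho_r(t')\|_{L^2(B(x,T))}\le C(\delta\eps)^{-3/2}\|R(t')\|_{2,m}.
\]
We insert these bounds into \eqref{U}. Choosing first $\eta$ and then $\delta$ small, we absorb the terms that contain $U$, and the lemma follows.
\end{proof}

\end{document}
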